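\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{assumption}[prop]{Assumption}

\begin{document}
\title{Scaling laws for the mode-coupling equations\\ of the glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mode-coupling theory predicts that correlations near a glass transition relax
in two steps, governed by two anomalous exponents $a$ and $b$, and that the
relaxation time diverges with exponent $\frac1{2a}+\frac1{2b}$. These laws were
obtained by formal expansions in the 1980s. We prove them, with convergence of
the prefactors and of both scaling functions, for the overdamped equations with
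any finite number of modes. We also prove the logarithmic decay predicted at the
singularities of higher order. The proof combines a contraction estimate around
explicit solutions of a homogeneous problem with a matching argument across a
thin transition layer.
\end{abstract}

\noindent keywords: \emph{glass transition}, \emph{mode-coupling theory},
\emph{self-similar solutions}, \emph{nonlinear Volterra equations}

%---------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------

The mode-coupling theory of Bengtzelius, G\"otze and Sj\"olander \cite{BGS} and
of Leutheusser \cite{Le} describes how a dense liquid slows down near its glass
transition. The unknowns are normalized density correlations
$\phi=(\phi_1,\dots,\phi_M)$, one for each wave number of a finite grid, and the
friction acting on each mode is taken to be a function of these correlations.
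For overdamped motion this gives
\begin{equation}\label{MCT}
\tau_q\phi_q'(t)+\phi_q(t)+\int_0^t m_q(t-s)\,\phi_q'(s)\,ds=0,
\qquad \phi_q(0)=1,\qquad m_q=F_q(\phi;\delta).
\end{equation}
Here $\tau_q>0$, each $F_q$ is a polynomial in $\phi$ with nonnegative
coefficients, and $\delta$ is a control parameter such as the temperature. The
case $M=1$, $F=\nu\phi^{p-1}$ is the equation for the equilibrium Langevin
dynamics of the spherical $p$-spin glass \cite{CHS,DGM}.

When the coupling becomes strong enough, the long-time limit of $\phi$ jumps to
a positive value $f$. We place this transition at $\delta=0$, with the liquid on
the side $\delta>0$. The central prediction of the theory \cite{Le,Go85} is that
for small $\delta>0$ the solution spends a long time near $f$. It approaches
this plateau like $t^{-a}$ and leaves it like $-t^{b}$, where
\begin{equation}\label{ab}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\lambda=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)},
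\qquad 0<a<\tfrac12,\quad b>0,
\end{equation}
and $\lambda\in(0,1)$ is computed from $F$. Both the passage through the plateau
and the final decay should become self-similar, and the relaxation time should
grow like
\begin{equation}\label{gamma}
\delta^{-\gamma},\qquad\gamma=\frac1{2a}+\frac1{2b}.
\end{equation}
It is mainly through these formulas that the theory is compared with experiments
and simulations, see the monograph \cite{Go09}. At degenerate transitions, where
$\lambda=1$, powers of $t$ are expected to give way to powers of $\log t$
\cite{GS89,GSp}.

The rigorous theory has been of a more qualitative nature. G\"otze and Sj\"ogren
\cite{GS95} proved that \eqref{MCT} has a unique solution, that this solution is
completely monotone, and that its limit is the largest root of an algebraic
equation. They also obtained exponential relaxation away from the transition
points. Related results are available for mixtures \cite{FV}, for the equations
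with inertia \cite{Ha,Fr}, and for the scalar equation of spin glass dynamics
\cite{DGM}. Near the transition the expansions have been carried to higher order
and confirmed numerically \cite{Go90,FFGMS}. These derivations presuppose the
form of the asymptotics. We know of no earlier proof of the decay $t^{-a}$ or of
\eqref{gamma}, even for the simplest kernel $F=\nu\phi^2$.

In this paper we prove all of the above predictions for \eqref{MCT}, for every
finite $M$ and without any smallness condition on $F$.

Our strategy has a parallel in the work of Herrmann, Niethammer and Vel\'azquez
\cite{HNV} on coarsening with encounters. They study a convolution equation whose
drift is within $\delta$ of having a double zero. They write the solution as a
multiple of the solution to a homogeneous problem plus a remainder, control the
remainder by contraction, and find the singular dependence on $\delta$ by
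following the amplitude through a layer of width $\sqrt\delta$. We show that
\eqref{MCT} has the same structure in the variable $\log t$. The main difference
is that our convolution term is not small. The homogeneous problem is therefore
nonlinear, and the contraction has to be derived from positivity. For this step
we borrow the weighted oscillation used by Hairer and Mattingly \cite{HM} for
Harris' theorem and a barrier argument in the manner of Silvestre \cite{Si}.
Uniqueness of the scaling functions is obtained by the sliding method \cite{BN}.

%---------------------------------------------------------------------
\section{Statement of the matching problem}
%---------------------------------------------------------------------

We set
\[
N_q(x;\delta):=\frac{x_q}{1-x_q}-F_q(x;\delta),
\]
and read inequalities between vectors componentwise. The only result on
\eqref{MCT} that we take from the literature is the following one.

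\begin{prop}[\cite{GS95}]\label{P:GS}
Let $\tau_q>0$ and let the $F_q$ be polynomials with nonnegative coefficients and
no constant term. Then \eqref{MCT} has a unique solution on $[0,\infty)$. Each
$\phi_q$ is completely monotone, and $\phi(\infty)$ is the largest zero of $N$
in $[0,1)^M$.
\end{prop}

For the $p$-spin model our results take the following form.

\begin{theorem}\label{T:pspin}
Let $M=1$, $F=\nu\phi^{p-1}$ with an integer $p\ge3$, and
$\nu_c=(p-1)^{p-1}/(p-2)^{p-2}$. Let $a\approx0.395$, $b=1$ and
$\gamma\approx1.765$ be given by \eqref{ab} and \eqref{gamma} with
$\lambda=\frac12$. Then there are $C_1,C_2\in(0,\infty)$ such that
\[
\phi(t)-\frac{p-2}{p-1}\sim C_1t^{-a}\quad(\nu=\nu_c,\ t\to\infty),\qquad
\int_0^\infty\phi\,dt\sim C_2(\nu_c-\nu)^{-\gamma}\quad(\nu\uparrow\nu_c).
\]
\end{theorem}

For general $F$ we use the standard quantities of the theory \cite{Go09}. Let
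$f:=\phi(\infty;0)$ and
\[
S_{qj}:=\partial_jF_q(f;0)\,(1-f_j)^2 .
\]
We are interested in the case that $S$ is irreducible with spectral radius $1$.
By the Perron--Frobenius theorem $1$ is then an algebraically simple eigenvalue,
with positive right and left eigenvectors $\xi$ and $\ell$. We normalize them by
\begin{equation}\label{norm}
\ell\cdot\xi=1,\qquad\sum_q\ell_q(1-f_q)\xi_q^2=1,
\end{equation}
and define
\[
h_q:=(1-f_q)^2\xi_q,\qquad
\lambda:=\tfrac12\,\ell\cdot\partial_x^2F(f;0)[h,h],\qquad
\zeta(x):=\sum_q\ell_q\frac{x_q-f_q}{(1-f_q)^2}.
\]
The scalar function $g(t):=\zeta(\phi(t))$ measures the signed distance to the
plateau.

\subsubsection*{Formal asymptotics as $\delta\to0$}

We recall the argument of \cite{Go85}. Inserting $\phi\approx f+hg$ into
\eqref{MCT} and dropping $\tau_q\phi_q'$ leads to
\begin{equation}\label{beta}
(g*g)'=\lambda g^2-\delta,\qquad (u*w)(t):=\int_0^tu(s)w(t-s)\,ds .
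\end{equation}
As long as $|g|\gg\sqrt\delta$ one may omit $\delta$. The resulting homogeneous
problem is solved by $At^{-a}$ and by $-Bt^b$, with arbitrary amplitudes. The
first solution enters the layer $|g|\lesssim\sqrt\delta$ at a time of order
$\delta^{-1/(2a)}$. If the second one leaves the layer at a comparable time, it
reaches size one at a time of order $\delta^{-\gamma}$.

Two points need proof. The true solution must be attracted by the power laws,
with errors that remain summable over a range of $\log t$ whose length is of
order $\log(1/\delta)$. Moreover, the amplitude before the layer must determine
the amplitude behind it.

\subsubsection*{Derivation of a matching problem}

We call $u\in C^1(0,\infty)$ \emph{admissible} if it is monotone and integrable
near $0$. On the linear span of such functions we introduce the symmetric form
\begin{equation}\label{Q}
Q[u,w](t):=\iint_{\Delta_t}u'(s)\,w'(s')\,ds\,ds'
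=\int_0^t\big(u(t)-u(t-s)\big)w'(s)\,ds,
\end{equation}
where $\Delta_t:=\{(s,s')\in(0,t)^2: s+s'>t\}$. (Sums over this triangle also
drive the analysis of the min-plus tree in \cite{AC}.) With $\varrho_q:=-\phi_q'$,
equation \eqref{MCT} becomes
\begin{equation}\label{main}
\tau_q\varrho_q+Q[m_q,\phi_q]=(1-\phi_q)\,N_q(\phi;\delta).
\end{equation}
The functions $m_q$ and $\varrho_q$ are completely monotone and
$\varrho_q(0)=1/\tau_q$. Hence $\varrho_q>0$, and $N(\phi(t);\delta)>0$ for all
$t>0$.

The left hand side of \eqref{main} behaves like the square of a velocity in
$\log t$, while the right hand side almost has a multiple zero. To describe this
zero we define $X(g;\delta)\in\R^M$ and $D(g;\delta)\in\R$ for small $g$ and
$\delta$ by
\begin{equation}\label{LS}
N(X;\delta)=D\,\xi,\qquad\zeta(X)=g,\qquad X(0;0)=f,\quad D(0;0)=0.
\end{equation}
We show in Lemma \ref{L:N} that
\begin{equation}\label{order}
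D(g;0)=\mu g^k+O(|g|^{k+1})\qquad\text{for some integer } k\ge2
\text{ and some }\mu>0 .
\end{equation}
The generic case is $k=2$. Then $\mu=1-\lambda$ and $0<\lambda<1$, so that
\eqref{ab} determines $a$ and $b$ uniquely. In the literature a point of order
$k$ is called an $A_k$ singularity.

\subsubsection*{Main results and outline of the proofs}

\begin{assumption}\label{Ass}
The following holds for $\delta$ in a neighborhood of $0$.
\begin{enumerate}
\item The $F_q(\cdot;\delta)$ are polynomials of bounded degree without constant
term, and their coefficients are nonnegative $C^2$ functions of $\delta$. The
$\tau_q$ are positive and continuous in $\delta$.
\item All $f_q$ are positive, and $S$ is irreducible with spectral radius $1$.
\item $\ell\cdot\partial_\delta F(f;0)=-1$.
\end{enumerate}
\end{assumption}

The second condition says that $\delta=0$ is a transition point. The third says
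that it is crossed transversally, and fixes the unit of $\delta$. Assumption
\ref{Ass} is in force from now on. We begin with the decay at the transition.

\begin{theorem}\label{T:crit}
If $k=2$, there are $t_0>0$ and $c>0$ such that
\[
\phi(t;0)=f+h\,(t_0/t)^{a}+O(t^{-a-c})\qquad\text{as }t\to\infty.
\]
\end{theorem}

The next two results are known as the first and the second scaling law.

\begin{theorem}\label{T:beta}
Let $k=2$ and $t_\beta:=t_0|\delta|^{-1/(2a)}$. For each sign there is exactly
one admissible function $G_\pm$ with
\begin{equation}\label{G}
(G_\pm*G_\pm)'=\lambda G_\pm^2\mp1,\qquad\lim_{t\to0}t^aG_\pm(t)=1 .
\end{equation}
Locally uniformly in $t\in(0,\infty)$ we have
\[
|\delta|^{-1/2}\big(\phi(t_\beta t;\delta)-f\big)\to h\,G_\pm(t)
\qquad\text{as }\delta\to0^\pm .
\]
Moreover, $G_+(t)=-Bt^b\big(1+O(t^{-c})\big)$ as $t\to\infty$, for some $B,c>0$.
\end{theorem}

\begin{theorem}\label{T:alpha}
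Let $k=2$ and $t_\alpha:=t_0B^{-1/b}\delta^{-\gamma}$. There is exactly one
function $\Phi$ with completely monotone components such that
$\Phi(t)=f-h\,t^b+o(t^b)$ as $t\to0$ and
\begin{equation}\label{Phi}
\Phi_q(t)=(1-f_q)F_q(\Phi(t);0)-\int_0^tF_q(\Phi(t-s);0)\,\Phi_q'(s)\,ds .
\end{equation}
As $\delta\to0^+$ we have $\phi(t_\alpha t;\delta)\to\Phi(t)$ locally uniformly
in $(0,\infty)$.

Suppose in addition that the transition leads to a stable liquid, in the sense
that $0$ is the only zero of $N(\cdot;0)$ with $0\le x<f$ and that
$\partial_xF(0;0)$ has spectral radius less than $1$. Then
\begin{equation}\label{time}
\lim_{\delta\to0^+}\delta^{\gamma}\int_0^\infty\phi_q(t;\delta)\,dt
=t_0B^{-1/b}\int_0^\infty\Phi_q(t)\,dt\in(0,\infty).
\end{equation}
\end{theorem}

For the $p$-spin kernel the positive zeros of $N$ solve $\nu x^{p-2}(1-x)=1$. At
$\nu=\nu_c$ the only one is $f=(p-2)/(p-1)$, and there $F'=(1-f)^{-2}$ and
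$F''=(1-f)^{-3}$. Thus $S=1$ and $\lambda=\frac12$, and Theorem \ref{T:pspin}
follows with $\delta$ proportional to $\nu_c-\nu$.

Our last result covers the remaining transition points.

\begin{theorem}\label{T:high}
If $k\ge3$, then
\[
\phi(t;0)=f+\big(h+o(1)\big)
\Big(\frac{2\pi^2}{3\mu(k-2)^2\log^2t}\Big)^{1/(k-2)}\qquad\text{as }t\to\infty .
\]
If $k\ge4$ is even and $\eps>0$ is small and fixed, then the time $T$ at which
$g=-\eps$ satisfies
\[
\lim_{\delta\to0^+}\delta^{\frac12-\frac1k}\log T
=\frac{\pi}{\sqrt6}\int_{\R}\frac{d\eta}{\sqrt{1+\mu\eta^k}} .
\]
\end{theorem}

In Section \ref{S:aux} we use convexity to show that the velocity $-tg'$ is
comparable to $(\delta+\mu g^k)^{1/2}$, and we prove a contraction principle for
linear Volterra equations with positive kernel. In Section \ref{S:two} we show
that the logarithm of the ratio between $g$ and a power law solves such an
equation. This leaves two unknown amplitudes, which we then connect through the
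layer. Section \ref{S:high} treats the case $k\ge3$.

%---------------------------------------------------------------------
\section{Proofs}
%---------------------------------------------------------------------

Throughout, $|\delta|$ is small. We allow $\delta<0$ only if $k=2$, and
$\delta>0$ only if $k$ is even. The letters $c$ and $C$ stand for positive
constants that depend neither on $\delta$ nor on $t$, and $u\asymp w$ means
$cw\le u\le Cw$. We write
\[
\varrho:=-g',\qquad r:=\big(|\delta|+\mu g^k\big)^{1/2}.
\]
Note that $\varrho$ is positive and decreasing, and that $g>0$ if $\delta=0$.
Integrating \eqref{MCT} gives
$\tau_q(\phi_q-1)=\int_0^t(m_q-\phi_q)\,ds-m_q*\phi_q$. By Gronwall's lemma,
$\phi(t;\delta)$ is therefore continuous in $\delta$, uniformly for bounded $t$.

\subsection{Auxiliary results}\label{S:aux}

\subsubsection{Properties of $Q$}

\begin{lemma}\label{L:Q}
Let $u$ and $w$ be admissible. Then \eqref{Q} converges absolutely, $Q$ commutes
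with dilations of $t$, and the following holds.
\begin{enumerate}
\item $Q[u,w]=uw-(u*w)'$. For $k=2$, every multiple $w$ of $t^{-a}$ or $t^b$
solves the homogeneous problem $Q[w,w]=\mu w^2$. Moreover,
$Q[\log,\log]=\pi^2/6$.
\item If $u$ and $w$ are nonincreasing and $u(t)=w(t)$ for some $t$, then
\begin{equation}\label{contact}
Q[u,u](t)-Q[w,w](t)=\int_0^t(u-w)(s)\,|u'+w'|(t-s)\,ds .
\end{equation}
\item If $u_n'\to u'$ and $w_n'\to w'$ pointwise, and
$|u_n'(s)|+|w_n'(s)|\le Cs^{\kappa-2}$ on $(0,t]$ for some $\kappa>0$, then
$Q[u_n,w_n](t)\to Q[u,w](t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Delta_t$ one of the two variables, say $s'$, exceeds $t/2$, and for given
$s$ it ranges over an interval of length at most $s$. Since
$\int_0^ts|u'|\,ds=\int_0^t|u(s)-u(t)|\,ds<\infty$, the integral converges. For
the same reason $(ss')^{\kappa-2}$ is integrable on $\Delta_t$, which gives the
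third assertion. Splitting the convolution at $t/2$ yields
\[
(u*w)'(t)=(uw)(\tfrac t2)+\int_0^{t/2}\big(u(s)w'(t-s)+w(s)u'(t-s)\big)\,ds .
\]
Inclusion and exclusion for the parts $s\ge t/2$ and $s'\ge t/2$ of $\Delta_t$
gives the same expression for $uw-Q[u,w]$. The statements on powers and
logarithms follow from
$(t^\alpha*t^\alpha)'=\Gamma(1+\alpha)^2\,t^{2\alpha}/\Gamma(1+2\alpha)$ and
$-\int_0^1s^{-1}\log(1-s)\,ds=\pi^2/6$. Finally, the left hand side of
\eqref{contact} equals $Q[u-w,u+w](t)$, and we apply \eqref{Q}.
\end{proof}

\subsubsection{Properties of $N$}

\begin{lemma}\label{L:N}
The functions in \eqref{LS} exist, are of class $C^2$, and satisfy \eqref{order}
and
\begin{equation}\label{XD}
X=f+hg+O(g^2+|\delta|),\qquad
D(g;\delta)=D(g;0)+\delta+O\big(|\delta g|+\delta^2\big).
\end{equation}
If $k=2$, then $\mu=1-\lambda$ and $0<\lambda<1$. Moreover, there is $\eps_0>0$
such that for $|x-f|\le\eps_0$, $N(x;\delta)\ge0$ and $g=\zeta(x)$ we have
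\begin{equation}\label{slave}
|x-X(g;\delta)|\le C\,\ell\cdot N(x;\delta),\qquad
\big|\ell\cdot N(x;\delta)-D(g;\delta)\big|
\le C\big(|x-f|+|\delta|\big)\,\ell\cdot N(x;\delta).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $J:=\partial_xN(f;0)=(\mathrm{Id}-S)\,\mathrm{diag}\big((1-f_q)^{-2}\big)$
has kernel $\R h$ and range $\ell^\perp$. Since $\zeta(f+h)=\ell\cdot\xi=1$, the
implicit function theorem applies to \eqref{LS}. It gives $\partial_gX(0;0)=h$
and $\partial_\delta D(0;0)=1$, hence \eqref{XD}. Expanding $D=\ell\cdot N(X;0)$
with the help of $\ell^TJ=0$ and \eqref{norm}, we find
$D(g;0)=(1-\lambda)g^2+O(|g|^3)$.

For $x$ as in the statement we have
\[
N(x;\delta)-D\xi=\big(J+O(|x-f|+|\delta|)\big)(x-X),
\]
and $|J(x-X)|\ge c|x-X|$ because $\zeta(x)=\zeta(X)$. Applying the projection
$\mathrm{Id}-\xi\ell^T$ gives $|x-X|\le C|N(x;\delta)|$. Since $N\ge0$ and
$\ell>0$, this is the first bound in \eqref{slave}. Multiplication by $\ell^T$
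gives the second one.

We decrease $\eps_0$ so that the factor in front of $\ell\cdot N$ in the second
bound is at most $\frac12$. Inserting $x=\phi(t;0)$ for large $t$ shows that
$D(g;0)>0$ for small $g>0$. As $D(\cdot;0)$ is analytic, \eqref{order} follows.

Clearly $\lambda\ge0$. If $\lambda=0$, then $F(\cdot;0)$ is linear, because its
coefficients are nonnegative and $f,h,\ell>0$. In that case
$(Jf)_q=f_q/(1-f_q)^2-f_q/(1-f_q)>0$ for all $q$, which contradicts $\ell^TJ=0$.
\end{proof}

We now fix the time interval on which $\phi$ is near the plateau. We may assume
$2\eps_0\le\min_q\min\{f_q,1-f_q\}$. Whenever $|\phi(t)-f|\le\eps_0$, Lemma
\ref{L:N} gives $\ell\cdot N\le2D\le Cr^2$, and therefore
\begin{equation}\label{window}
\begin{split}
\phi&=X(g;\delta)+O(r^2)=f+hg+O(g^2+|\delta|),\\
\ell\cdot N(\phi;\delta)&=\delta+\mu g^k+O\big(r^2(|g|+|\delta|)\big).
\end{split}
\end{equation}
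We choose $\eps>0$ so small that for $|g|\le\eps$ these formulas imply
$|\phi-f|\le\eps_0/2$, that $r\le1$, and that the last error term is at most
$r^2/6$. Then we fix $t_1\ge1$ such that $|\phi(t_1)-f|<\eps_0$ and
$c\le g(t_1)<\eps$ for all small $|\delta|$, and we put
\[
T:=\sup\{t:g(t)>-\eps\}\in(t_1,\infty].
\]
By continuity in $t$, \eqref{window} holds on all of $[t_1,T)$.

For $k=2$ let $t_2:=\sup\{t:g(t)>(2|\delta|/\mu)^{1/2}\}$. If $\delta<0$, then
\eqref{window} and $N>0$ rule out $g=0$, so $g>0$ and $T=\infty$. We set
$T_*:=T$ for $\delta\ge0$ and $T_*:=t_2$ for $\delta<0$. In all cases $r$ is
bounded,
\begin{equation}\label{Nr}
\ell\cdot N\le Cr^2\ \text{ on }[t_1,T),\qquad
\ell\cdot N\ge cr^2\ \text{ on }[t_1,T_*),\qquad
|r'|\le C|g|^{k/2-1}\varrho\le C\varrho,
\end{equation}
and we have $r\asymp1$ outside $[t_1,T)$ and $r(t)\asymp r(T_*)$ for $t\ge T_*$.

\subsubsection{Properties of $\varrho$ and $r$}

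\begin{lemma}\label{L:apriori}
There is $\kappa\in(0,\frac12]$, independent of $\delta$, such that
\begin{align}
t|\phi'(t)|+t^2|\phi''(t)|+t|r'(t)|&\le C\,r(t),&&t>0,\label{A1}\\
t\varrho(t)&\ge c\,r(t),&&t_1\le t<T_*/2,\label{A2}\\
s\,r(s)&\le C\,(s/t)^{\kappa}\,t\,r(t),&&0<s\le t.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
We first compare the components. Differentiating \eqref{MCT} gives
\[
\tau_q\varrho_q'+(1+m_q(0))\varrho_q=|m_q'|*\varrho_q .
\]
Hence $\varrho_q\asymp1$ on $[0,1]$. Since $\varrho_q$ and $|m_q'|$ are
nonincreasing, we also get
\[
(1+m_q(0))\varrho_q(t)\ge|m_q'(t)|\,(1-\phi_q(t))\ge c\,|m_q'(t)|,\qquad t\ge1 .
\]
For $t<T$ we have $\phi\ge f/2$, so that
$|m_q'|=\sum_j\partial_jF_q\,\varrho_j\ge c\varrho_j$ whenever $S_{qj}>0$. By
irreducibility, $\varrho_q\asymp|m_q'|\asymp\varrho$ on $(0,T)$ for all $q$. Thus
\eqref{main} implies $\ell\cdot N\asymp\varrho+Q[g,g]$ on $[t_1,T)$.

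Let $I(t):=\int_0^ts\varrho(s)\,ds$, and note that $I(t_1)\asymp1$. Because
$\varrho$ decreases, \eqref{Q} gives
$\varrho(t)I(t)\le Q[g,g](t)\le2\varrho(t/2)I(t)$. With \eqref{Nr} we obtain
\begin{equation}\label{star}
\varrho(t)I(t)\le Cr(t)^2\ \text{ on }[t_1,T),\qquad
r(t)^2\le C\varrho(t/2)I(t)\ \text{ on }[t_1,T_*).
\end{equation}
Since $I\ge t^2\varrho/2$, the first bound shows $t\varrho\le Cr$ on $[t_1,T)$.
Outside this interval the same estimate follows from $t\varrho\le g(0)-g(t)\le C$.
Now \eqref{Nr} gives $t|r'|\le Cr$, so that $r(2t)\asymp r(t)$. Together with
$\varrho_q\le C\varrho$ and $0\le t\phi_q''(t)\le2\varrho_q(t/2)$ this proves
\eqref{A1}.

By \eqref{Nr} and \eqref{star}, the ratio $R:=I/(tr)$ satisfies
\[
\frac{tR'}{R}\le\frac{t^2\varrho}{I}-1+C\,\frac{t\varrho}{r}
\le\frac{C}{R^2}-1+\frac CR\qquad\text{on }[t_1,T).
\]
Since $R(t_1)\le C$, it follows that $R\le C$ on this interval. The second bound
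in \eqref{star}, used at time $2t$, now yields \eqref{A2}.

On $[t_1,T_*/2)$ we thus have $I\asymp tr$ and $tI'/I=t^2\varrho/I\ge\kappa$ for
some $\kappa\in(0,\frac12]$. This gives \eqref{A3} for $s,t$ in that interval.
It extends to all $s\le t$, because $r$ varies by at most a constant factor on
each of $(0,t_1]$ and $[T_*/2,\infty)$.
\end{proof}

We record two consequences of \eqref{A1} and \eqref{A3}:
\begin{equation}\label{dom}
|\phi'(s)|+|m'(s)|\le C\,\frac{r(t)}{t}\Big(\frac st\Big)^{\kappa-2}
\ \ (s\le t),\qquad
|\phi'(t)|\le C\,r(t)^2\,t^{-\kappa}\ \ (t\ge1).
\end{equation}
Moreover, $T_*<\infty$ for $\delta\ne0$, by \eqref{A2} and the boundedness of $g$.

\subsubsection{A contraction principle modulo constants}

\begin{lemma}\label{L:contr}
Let $C_0\ge1$, $\kappa\in(0,1]$ and $L\in(0,\infty]$. For $0<x<L$ let
\[
\calA v(x):=\int_0^\infty K(x,y)\big(v(x)-v(x-y)\big)\,dy,
\]
where
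\begin{equation}\label{K}
0\le K(x,y)\le C_0\,e^{-\kappa y}(1-e^{-y})^{\kappa-2}\ \ (y>0),\qquad
K(x,y)\ge C_0^{-1}e^{-C_0y}\ \ (y\ge1).
\end{equation}
Suppose that $v:(-\infty,L)\to\R$ has Lipschitz constant at most $C_0$ and that
\[
|\calA v(x)|\le C_0\big(e^{-\kappa x}+e^{-\kappa(L-x)}\big),\qquad 0<x<L .
\]
Then there is $v_*\in\R$ such that
$|v(x)-v_*|\le C\big(e^{-cx}+e^{-c(L-x)}\big)$ on $[0,L)$, where $c$ and $C$
depend only on $C_0$ and $\kappa$.
\end{lemma}

\begin{proof}
With $\beta:=\kappa/2$ and a small $\theta>0$ we define
\[
\omega(n):=\inf_{z\in\R}\ \sup_{x\le n}\frac{|v(x)-z|}{1+\theta e^{\beta(n-x)}} .
\]
We claim that $H\ge2$, $\eta\in(0,1]$ and $\theta$ can be chosen, in this order
and depending only on $C_0$ and $\kappa$, such that
\begin{equation}\label{step}
\omega(n+H)\le\Big(1-\frac\eta4\Big)
\Big(\omega(n)+\theta^{-1}\sup_{(n,n+H]}|\calA v|\Big),\qquad0\le n<L-H .
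\end{equation}
The proof of \eqref{step} will not use the size of the Lipschitz constant. By
translation and linearity it is therefore enough to show $\omega(H)\le1-\eta/4$
under the hypotheses
\[
|v(x)|\le1+\theta e^{-\beta x}\ \text{ for }x\le0,\qquad
|\calA v|\le\theta\ \text{ on }(0,H].
\]
Replacing $v$ by $-v$ if necessary, we may also assume that
$E:=\{x\in[-2,-1]:v(x)\le0\}$ has measure at least $\frac12$.

We use two barriers. Let $\psi(x):=e^{-\beta x}$ for $x\le0$ and
$\psi(x):=1+A(1+x)$ for $x>0$. For $x>0$ we have
\[
\psi(x)-\psi(x-y)\ge A\min\{y,1\}-(e^{\beta y}-1).
\]
By \eqref{K} we can thus fix $A=A(C_0,\kappa)$ such that $\calA\psi\ge2$. Put
$P:=1+A(1+H)$, and choose $H$ so large that
$\frac34e^{\beta H}\ge4Pe^\beta+1$. Next let
$\chi(x):=\mathbf 1_E(x)+\eta\min\{x_+,1\}$. On $(0,H]$ we have
\[
\calA\chi\le C\eta-\tfrac12C_0^{-1}e^{-C_0(H+2)}\le0,
\]
provided that $\eta$ is small. Finally we set $\theta:=\eta/(4P)$.

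The function $z:=v-1-\theta\psi+\chi$ is nonpositive on $(-\infty,0]$, continuous
on $(0,H]$, and satisfies $z(0^+)<0$. At a first zero in $(0,H]$ we would have
$\calA z\ge0$, whereas $\calA z\le\theta-2\theta<0$. Hence $z<0$ on $(0,H]$. The
same argument without $\chi$ applies to $-v$, so that
\[
-1-\eta/4\le v\le1+\eta/4-\chi\qquad\text{on }(0,H].
\]
On $[1,H]$ this gives $|v+\eta/2|\le1-\eta/4$. For $x\le1$ we get
\[
|v(x)+\tfrac\eta2|\le1+\tfrac34\eta+\theta e^{-\beta x}
\le1-\tfrac\eta4+(4Pe^\beta+1)\,\theta e^{-\beta x}
\le\big(1-\tfrac\eta4\big)\big(1+\theta e^{\beta(H-x)}\big).
\]
This proves \eqref{step}.

The Lipschitz bound implies $\omega\le C$, and iterating \eqref{step} yields
$\omega(n)\le C(e^{-cn}+e^{-c(L-n)})$ for $0\le n<L$. The oscillation of $v$ on
$[n-1,n]$ is at most $C\omega(n)$. Summing over unit intervals gives the result
with $v_*=v(L/2)$, or with $v_*=\lim_{x\to\infty}v(x)$ if $L=\infty$.
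\end{proof}

\subsection{Solving the matching problem for $k=2$}\label{S:two}

\subsubsection{Approximation by a scalar equation}

\begin{lemma}\label{L:scalar}
For $t_1\le t<T/2$ we have
\[
\big|Q[g,g]-\delta-\mu g^2\big|\le C\,r^2\,\big(r^\kappa+t^{-\kappa}\big).
\]
\end{lemma}

\begin{proof}
Let $W:=\phi-f-hg$ and $t_1\le s<T/2$. By \eqref{window} and \eqref{A1} we have
$|W|\le Cr(s)^2$ and $|W''|\le Cr(s)/s^2$ on $[s,2s]$. Taylor's formula with step
$s\sqrt{r(s)}$ gives $s|W'(s)|\le Cr(s)^{3/2}$. Next,
$m'=\partial_xF(\phi;\delta)\phi'$, where
$\partial_xF(\phi;\delta)=\partial_xF(f;0)+O(r)$ and $\partial_xF(f;0)h=\xi$.
Since $\kappa\le\frac12$, we conclude that
\[
|\phi'-hg'|(s)+|m'-\xi g'|(s)\le C\,r(s)^{1+\kappa}/s .
\]
This also holds for $s\le t_1$, where $r\asymp1$. We insert it into \eqref{Q}.
The resulting bound is symmetric in $(s,s')$, so we may restrict to $s'\ge t/2$
and obtain
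\[
\big|Q[m_q,\phi_q]-\xi_qh_q\,Q[g,g]\big|(t)
\le C\,\frac{r(t)}t\int_0^tr(s)\big(r(s)^\kappa+r(t)^\kappa\big)\,ds
\le C\,r(t)^{2+\kappa}.
\]
In the last step we used \eqref{A3} and $(1-\kappa)(1+\kappa)<1$. Now we multiply
\eqref{main} by $\ell_q/(1-\phi_q)=\ell_q/(1-f_q)+O(r)$ and sum over $q$. By
\eqref{dom} we have $Q[g,g]\le Cr^2$ and $\varrho_q\le Cr^2t^{-\kappa}$. The claim
therefore follows from \eqref{norm} and \eqref{window}.
\end{proof}

\subsubsection{Approximation by the homogeneous solutions}

For $\delta>0$ let $t_3$ be the time at which $g=-(2\delta/\mu)^{1/2}$, so that
$[t_2,t_3]$ is the transition layer. At its ends $r=\sqrt{3|\delta|}$. Hence
\eqref{A1} shows that $t_2\to\infty$ as $\delta\to0$, and that $T/t_3\to\infty$ as
$\delta\to0^+$. Integrating \eqref{A2} over the layer gives $t_3\asymp t_2$.
Recall that $t_2=\infty$ for $\delta=0$.

\begin{prop}\label{P:power}
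There are amplitudes $A_\delta>0$ and, if $\delta>0$, $B_\delta>0$ such that
\begin{align}
\Big|\log\frac{g(t)}{A_\delta t^{-a}}\Big|&\le C\big(t^{-c}+(t/t_2)^c\big),
&&t_1\le t\le t_2,\label{lawa}\\
\Big|\log\frac{g(t)}{-B_\delta t^{b}}\Big|&\le C\big((t_3/t)^c+(t/T)^c\big),
&&t_3\le t\le T.\label{lawb}
\end{align}
\end{prop}

\begin{proof}
We have $|g|\asymp r$ for $t\le t_2$ and for $t\ge t_3$. In both regions
$\log|g|$ is therefore uniformly Lipschitz as a function of $\log t$, by
\eqref{A1}. Consequently it suffices to treat $t_1\le t<t_2/2$ and
$2t_3\le t<T/2$. Below we write $x=\log t$ and $s=te^{-y}$, and we apply Lemma
\ref{L:contr} after a shift of $x$, with a smaller $\kappa$ if necessary.

\emph{Before the layer.} Integrating \eqref{A2} gives $g(t)\le Ct^{-c}$ and
$|\delta|/g(t)^2\le C(t/t_2)^c$. Thus Lemma \ref{L:scalar} implies
\begin{equation}\label{err1}
\big|Q[g,g]-\mu g^2\big|\le C\big(t^{-c}+(t/t_2)^c\big)\,g^2 .
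\end{equation}
Define $v(\log s):=\log(s^ag(s))$ for $0<s\le t_2$. For fixed $t$ let
$w(s):=g(t)(s/t)^{-a}$ be the homogeneous solution that agrees with $g$ at $t$.
By the mean value theorem,
\[
g(s)-w(s)=\bar g(s)\big(v(x-y)-v(x)\big)
\]
with $\bar g(s)$ between $g(s)$ and $w(s)$. Since $Q[w,w](t)=\mu g(t)^2$,
identity \eqref{contact} becomes
\[
\calA v(x)=-\frac{Q[g,g](t)-\mu g(t)^2}{g(t)^2},\qquad
K(x,y):=\frac{s\,\bar g(s)\,|g'+w'|(t-s)}{g(t)^2}.
\]
From \eqref{A3}, \eqref{dom} and $\kappa\le1-a$ we get
\[
s\,\bar g(s)\le Ce^{-\kappa y}\,t\,g(t),\qquad
|g'+w'|(t-s)\le C\,\frac{g(t)}t\,(1-e^{-y})^{\kappa-2}.
\]
On the other hand $\bar g(s)\ge g(t)$ and $|w'|(t-s)\ge ag(t)/t$, so
$K\ge ae^{-y}$. Hence \eqref{K} holds, and \eqref{lawa} follows from \eqref{err1}
and Lemma \ref{L:contr}.

\emph{Behind the layer.} Now \eqref{A2} gives $|g(t)|\le C(t/T)^c$ and
$\delta/g(t)^2\le C(t_3/t)^c$, so that
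\begin{equation}\label{err2}
\big|Q[g,g]-\mu g^2\big|\le C\big((t_3/t)^c+(t/T)^c\big)\,g^2 .
\end{equation}
Let $\tilde g:=g$ on $[t_3,T]$ and $\tilde g(s):=g(t_3)(s/t_3)^b$ for $s<t_3$.
Then $v(\log s):=\log(-s^{-b}\tilde g(s))$ is uniformly Lipschitz. We apply
\eqref{contact} to $g$ and $w(s):=g(t)(s/t)^b$, and replace $g$ by $\tilde g$ in
the factor $g-w$. Since $t\ge2t_3$, by \eqref{A1} and \eqref{A3} this changes the
integral by at most
\[
C\,\frac{|g(t)|}{t}\int_0^{t_3}\big(r(s)+\sqrt\delta\big)\,ds
\le C\,\frac{t_3}{t}\,g(t)^2 .
\]
As before we conclude from \eqref{err2} that
$|\calA v(x)|\le C\big((t_3/t)^c+(t/T)^c\big)$. Here $K$ is given by the same
formula, with $\bar g(s)$ between $|\tilde g(s)|$ and $|w(s)|$. In particular
$e^{-Cy}|g(t)|\le\bar g(s)\le|g(t)|$. Together with \eqref{dom} and
$|w'|(t-s)=b\,t^{-1}|g(t)|(1-e^{-y})^{b-1}$ this verifies \eqref{K}, and Lemma
\ref{L:contr} yields \eqref{lawb}.
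\end{proof}

Theorem \ref{T:crit} follows from \eqref{lawa} with $\delta=0$ and from
\eqref{window}, with $t_0:=A_0^{1/a}$.

\subsubsection{Matching the amplitudes}

\begin{proof}[Proof of Theorem \ref{T:beta}]
By Lemma \ref{L:Q}, the equation in \eqref{G} is the same as
\begin{equation}\label{GQ}
Q[G,G]=\pm1+\mu G^2 .
\end{equation}
Let $G$ and $\widetilde G$ be admissible solutions of \eqref{G} with the same
sign. Both are nonincreasing. For $\sigma>1$ the function $u(t):=G(\sigma t)$
also solves \eqref{GQ}, and $u<\widetilde G$ near $0$. At a first time with
$u(t)=\widetilde G(t)$, the left hand side of \eqref{contact} would vanish and the
right hand side would be negative. Hence $u<\widetilde G$ everywhere. Letting
$\sigma\to1$ and exchanging the two functions proves uniqueness.

We compare \eqref{lawa} for $\delta$ and for $0$ at the same time $t$, and let
first $\delta\to0$ and then $t\to\infty$. This gives $A_\delta\to A_0$.
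Evaluating \eqref{lawa} at $t_2$ then shows $t_2\asymp t_\beta$.

By \eqref{A1} the functions $G^\delta(t):=|\delta|^{-1/2}g(t_\beta t)$ are
bounded in $C^2_{\rm loc}(0,\infty)$. Let $G$ be a limit point in $C^1_{\rm loc}$
as $\delta\to0^\pm$. It is nonincreasing, and \eqref{lawa} gives
$t^aG(t)=1+O(t^c)$ for small $t$. Thanks to \eqref{dom} and Lemma \ref{L:Q} we can
pass to the limit in Lemma \ref{L:scalar}, and we obtain \eqref{GQ}. Thus $G_\pm$
exists and $G^\delta\to G_\pm$. The convergence of $\phi$ follows from
\eqref{window}.

Finally, let $\delta>0$. For every large fixed $t$, estimate \eqref{lawb} reads
\[
\log\big(\delta^{-1/2}t_\beta^b\,B_\delta\big)
=\log\big(-t^{-b}G_+(t)\big)+O(t^{-c})+o(1)\qquad\text{as }\delta\to0^+ .
\]
The left hand side does not depend on $t$. It therefore converges to a finite
number $\log B$, and $G_+(t)=-Bt^b(1+O(t^{-c}))$.
\end{proof}

The last step has also shown that $B_\delta t_\alpha^b\to1$. Evaluating
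\eqref{lawb} at $T$ gives $T\asymp t_\alpha$.

\subsubsection{The final relaxation}

\begin{proof}[Proof of Theorem \ref{T:alpha}]
The functions $\phi(t_\alpha\,\cdot\,;\delta)$ have completely monotone components
bounded by $1$. They are therefore precompact in $C^1_{\rm loc}(0,\infty)$, and
their derivatives are bounded by $C/t$. Let $\Phi$ be a limit point. Its
components are completely monotone, and \eqref{lawb} and \eqref{window} give
$\Phi(t)=f-ht^b+O(t^{b+c})$ for small $t$. Passing to the limit in \eqref{main}
with the help of Lemma \ref{L:Q}, we find
\begin{equation}\label{PhiQ}
Q[F_q(\Phi;0),\Phi_q]=(1-\Phi_q)\,N_q(\Phi;0).
\end{equation}
Since $\Phi(0^+)=f$, this is \eqref{Phi}.

To prove uniqueness, let $\Phi$ and $\Psi$ be two solutions as in the theorem.
Their components are positive and have negative derivatives. For $\sigma>1$ the
function $U(t):=\Phi(\sigma t)$ solves \eqref{Phi}, and $U<\Psi$ near $0$. Suppose
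that there is a first time $t$ at which $U_q(t)=\Psi_q(t)$ for some $q$, and put
$n:=F_q(\Psi;0)$. Then $F_q(U;0)\le n$ on $(0,t]$ and $n'<0$. Hence \eqref{Phi}
and an integration by parts give
\[
0=U_q(t)-\Psi_q(t)\le\int_0^tn(t-s)\,(\Psi_q-U_q)'(s)\,ds
=\int_0^tn'(t-s)\,(\Psi_q-U_q)(s)\,ds<0,
\]
a contradiction. Letting $\sigma\to1$ we obtain $\Phi\le\Psi$, and by symmetry
$\Phi=\Psi$. In particular the whole family converges.

It remains to prove \eqref{time}. By convexity $t\Phi'(t)\to0$ as $t\to\infty$,
so the left hand side of \eqref{PhiQ} tends to $0$ by dilation and Lemma
\ref{L:Q}. Thus $\Phi(\infty)<f$ is a zero of $N(\cdot;0)$, and by hypothesis it
vanishes. We choose a nonnegative matrix $Z$ with spectral radius less than $1$
such that $F(x;\delta)\le Zx$ for small $x\ge0$ and small $\delta$. Since $\phi$
is decreasing and $\Phi(\infty)=0$, we have
\[
m(t)\le C\,\mathbf 1_{\{t\le Ct_\alpha\}}+Z\phi(t),\qquad t\ge0 .
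\]
The Laplace transform of \eqref{MCT} is
$\hat\phi_q(z)=d_q/(1+zd_q)$ with $d_q:=\tau_q+\hat m_q(z)$. For $z>0$ it follows
that
\[
\hat\phi_q\le d_q,\qquad-\hat\phi_q'\le d_q^2-\hat m_q' .
\]
The first inequality gives $\hat\phi\le Ct_\alpha+Z\hat\phi$. Because
$(\mathrm{Id}-Z)^{-1}$ is nonnegative, this implies $\hat\phi_q\le Ct_\alpha$ and
$d_q\le Ct_\alpha$. In the same way the second inequality gives
$-\hat\phi_q'\le Ct_\alpha^2$. Letting $z\to0$ we arrive at
$\int_0^\infty t\,\phi_q(t_\alpha t)\,dt\le C$. The tails of the rescaled
functions are therefore uniformly small, and
$\int_0^\infty\phi_q(t_\alpha t)\,dt\to\int_0^\infty\Phi_q\,dt<\infty$.
\end{proof}

\subsection{Solving the matching problem for $k\ge3$}\label{S:high}

In this case $r$ varies slowly with $\log t$, and the velocity becomes a local
function of $g$.

\begin{lemma}\label{L:local}
Let $k\ge3$. If $\delta_n\to0$ and the times $s_n$ satisfy
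$g(s_n;\delta_n)\to0$, then
$s_n\varrho(s_n)/r(s_n)\to\sqrt6/\pi$.
\end{lemma}

\begin{proof}
Put $r_n:=r(s_n)$. Since $r_n\to0$, estimate \eqref{A1} gives $s_n\to\infty$ and
$T/s_n\to\infty$. It also shows that
\[
u_n(t):=\frac{g(s_nt)-g(s_n)}{r_n},\qquad
U_n(t):=\frac{\phi(s_nt)-\phi(s_n)}{r_n}
\]
are bounded in $C^2_{\rm loc}(0,\infty)$. In particular $g(s_nt)\to0$ locally
uniformly, and the last bound in \eqref{Nr} yields $r(s_nt)/r_n\to1$.

Along a subsequence $u_n\to u$ and $U_n\to U$ in $C^1_{\rm loc}$, and
$-tu'\asymp1$ by \eqref{A1} and \eqref{A2}. From $\phi=X(g;\delta)+O(r^2)$ we
obtain $U=hu$. Accordingly, the rescaled derivatives of $m$ converge to $\xi u'$.
We multiply \eqref{main} by $\ell_q/\big((1-\phi_q)r_n^2\big)$ and sum over $q$.
By \eqref{dom}, Lemma \ref{L:Q}, \eqref{norm} and \eqref{window}, the limit
equation is $Q[u,u]=1$.

Let $c_0:=\sqrt6/\pi$ and $v(x):=u(e^x)+c_0x$. For fixed $t=e^x$ the function
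$w(s):=u(t)-c_0\log(s/t)$ satisfies $Q[w,w]=1$. With $s=te^{-y}$, identity
\eqref{contact} therefore says that $\calA v=0$ on $\R$, where
\[
K(x,y)=s\,|u'+w'|(t-s)\asymp\frac{e^{-y}}{1-e^{-y}} .
\]
The function $v$ is Lipschitz. Lemma \ref{L:contr}, applied with $L=\infty$ to
its translates, gives $|v(x)-v(\infty)|\le Ce^{-c(x+j)}$ for all $j\ge-x$. Hence
$v$ is constant and $-u'(1)=c_0$, whatever the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:high}]
For $\delta=0$ Lemma \ref{L:local} gives
$-tg'=(1+o(1))\,\pi^{-1}\sqrt{6\mu}\,g^{k/2}$. Integration and \eqref{window}
yield the first claim. For even $k$ and $\delta>0$ we use $g$ as the variable of
integration and write
\[
\log\frac{T}{2t_1}=\int_{g(T/2)}^{g(t_1)}\frac{dg}{t\varrho}.
\]
Here $g(t_1)\ge c$, and $g(T/2)\le-c$ because $r\ge c$ on $[T/2,T]$. By
\eqref{A2}, the region $|g|\ge\eps'$ makes a bounded contribution for every fixed
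$\eps'>0$. In the remaining region Lemma \ref{L:local} allows us to replace
$t\varrho$ by $\pi^{-1}\sqrt{6(\delta+\mu g^k)}$, with a relative error that
vanishes as $\eps',\delta\to0$. The substitution $g=\delta^{1/k}\eta$ completes
the proof.
\end{proof}

\begin{remark}
The functions $G_\pm$ and the constant $B$ depend only on $\lambda$, and $\Phi$
depends only on $F(\cdot;0)$. The microscopic times $\tau_q$ thus enter the
scaling laws only through the single number $t_0$. Our proof uses complete
monotonicity, the finiteness of $M$, and the positivity of $f$. It does not cover
the equations with inertia, a continuum of wave numbers, or continuous
transitions with $f=0$.
\end{remark}

\end{document}
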